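\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}
\title[Sharp zero-free strips]{Sharp zero-free strips near a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $N$-th order Laguerre-P\'olya class consists of the entire functions of genus one whose logarithmic derivatives satisfy an $N\times N$ Hankel positivity condition along the real line. Bickel, Pascoe and Sargent showed that if such a function has well-spaced zeros, then its non-real zeros lie at distance at least of order $N^{1/9}$ from the real axis, and they conjectured that this is optimal. We show that the true order is $N$. When the real and the non-real zeros are given separate spacing constants, we also find the exact asymptotic width of the zero-free strip.

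A further estimate needs no spacing at all. It implies that the $N$-th Hankel relaxation of the Riemann hypothesis forces the Riemann hypothesis up to a height exponential in $N$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and setup}
Consider an entire function of genus one,
\begin{equation}\label{eqn:f}
f(z)=e^{d_1+d_2z}\prod_{\lambda}\Big(1-\frac z\lambda\Big)e^{z/\lambda},\qquad \sum_\lambda|\lambda|^{-2}<\infty .
\end{equation}
Here and below, $\lambda$ runs over the zeros of $f$, repeated according to multiplicity. At a real point $x$ with $f(x)\neq0$, the Taylor coefficients of $-f'/f$ of order $k\ge1$ are $a_k(x)=\sum_\lambda(\lambda-x)^{-k-1}$. They form the Hankel matrices
\[
A_N(x)=\big[a_{j+k-1}(x)\big]_{j,k=1}^N .
\]
Following Bickel, Pascoe and Sargent \cite{BPS}, we place $f$ in the \textbf{$N$-th order Laguerre-P\'olya class} ($N$-LP) when $d_2\in\R$ and $A_N(x)$ is positive semidefinite at every such $x$. By the theorem of Dobsch and Donoghue \cite{Dobsch,Donoghue}, the matrix condition says that $-f'/f$ is matrix monotone of order $N$ between consecutive real zeros. If it holds for all $N$, then every zero is real. We ask how much of that conclusion survives for a single $N$.

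Three quantities from \cite{BPS} make the question precise. The \textbf{height} $b$ of $f$ is the infimum of $|\Im\lambda|$ over the non-real zeros, with $b=\infty$ if there are none. If the zeros are simple, the \textbf{spacing constant} $c$ is the infimum of $|\Re(\lambda-\lambda')|$ over pairs of zeros that are neither equal nor conjugate. When $c>0$, the function is called \textbf{spaced} and its \textbf{aperture} is $\kappa=b/c$. The main theorem of \cite{BPS} (Theorem 1.2 there; we use the numbering of the arXiv version) states that a spaced function in $N$-LP satisfies
\begin{equation}\label{eqn:old}
N\le\frac{\ln\big(\frac{4\pi^2}{3}+4\big)}{\ln2}+\frac{\pi^3\sqrt3}{\ln 2}\Big(\kappa+\sqrt{1+\kappa^2}\Big)^6(1+\kappa^2)^{3/2}.
\end{equation}
Its authors conjectured that growth of order $\kappa^9$ is optimal. We know of no later improvement of \eqref{eqn:old}, and of no earlier examples bounding the aperture from the other side.

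\subsection{Main Results}
Our first result disproves the conjecture and identifies the correct exponent. Write $\kappa_N$ for the infimum of the apertures of the spaced functions in $N$-LP, and put
\[
\mu=\frac{\ln(2+\sqrt3)}{\pi}\approx 0.4192 .
\]

\begin{theorem}\label{thm:1}
Every spaced function in the $N$-th order Laguerre-P\'olya class satisfies
\[
N\le 57\kappa+10 .
\]
Moreover, there is an absolute constant $C$ such that for all $N\ge2$,
\[
\mu N-CN^{1/3}\ln N\ \le\ \kappa_N\ \le\ 2\mu N+\tfrac2\pi\ln(1+3N).
\]
\end{theorem}

The right side of \eqref{eqn:old} exceeds $77(1+\kappa)^6$, so the first inequality improves \eqref{eqn:old} for every value of $\kappa$. It appears below as Corollary \ref{cor:explicit}, and the rest of the theorem is Corollary \ref{cor:kappa}.

The factor of two disappears if the two kinds of zeros are measured separately. Say that $f$ is \textbf{$(c_1,c_2)$-spaced} if its zeros are simple, its real zeros are at least $c_1$ apart, and its zeros in the upper half plane have real parts at least $c_2$ apart. A function with spacing constant $c>0$ is $(c,c)$-spaced.

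\begin{theorem}\label{thm:2}
Let $c_1,c_2>0$ and $\gamma=c_1/c_2$. Let $b_N$ be the infimum of the heights of the $(c_1,c_2)$-spaced functions in $N$-LP. There is a constant $C_\gamma$ such that for all $N\ge2$,
\[
-C_\gamma N^{1/3}\ln N\ \le\ \frac{\pi b_N}{c_2}-N\arccosh(1+\gamma)\ \le\ \ln(1+3\gamma N).
\]
In particular,
\[
\lim_{N\to\infty}\frac{b_N}{N}=\frac{c_2}{\pi}\arccosh\Big(1+\frac{c_1}{c_2}\Big).
\]
\end{theorem}

The two halves are Theorems \ref{thm:lower} and \ref{thm:example}. The asymptotically extremal functions are the products
\[
\cos\Big(\frac{\pi z}{c_1}\Big)\Big(\cosh\frac{2\pi b}{c_2}-\cos\frac{2\pi z}{c_2}\Big).
\]

For the order of growth, one only needs to count zeros. The next result, proved as Theorem \ref{thm:local}, allows repeated zeros and arbitrary clusters.

\begin{theorem}\label{thm:3}
Let $f$ be in $N$-LP and let $\alpha+i\beta$ be a zero of $f$ with $\beta>0$. If $m$ is the number of zeros in the disk $|z-\alpha|<3\beta$ and
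\[
V=\sum_{|\lambda-\alpha|\ge3\beta}\frac{\beta^2}{|\lambda-\alpha|^2},
\]
then $N\le m\log_2 24+\log_4(1+V)$.
\end{theorem}

As in \cite{BPS}, and in Hein\"avaara's work on matrix monotonicity \cite{H1,H2}, we test $A_N(x)$ against squares of rational functions with a pole at $x$. The proof of \eqref{eqn:old} uses Taylor polynomials of the sine at one point $x$. Our test functions are instead adapted to the zeros. For Theorem \ref{thm:3} they come from interpolation, with a contour chosen by Chebyshev's inequality for monic polynomials. This device is borrowed from Tur\'an's power sum method \cite{Turan}.

The sharp constant uses all real $x$ at once. We take a function $S$ of exponential type that vanishes at the real zeros, apply a Chebyshev polynomial in $d/dx$ to $S(x)/(x-\lambda)$, and sum the squares over $\lambda$. The result is a nonnegative function of $x$ whose integral is bounded independently of $N$. Its Fourier transform is therefore bounded, which forces exponential sums over the non-real zeros to be very small. Jensen's formula then shows that separated zeros cannot produce so much cancellation unless they are far from the axis. This last step is a quantitative form of the classical relation between spectral gaps and density, for which see Ingham \cite{Ingham} and Levinson \cite{Levinson}.

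Section \ref{sec:rh} applies the theorems to the zeta function, and Section \ref{sec:prelim} records the basic facts about the test functions. Sections \ref{sec:local} and \ref{sec:spaced} establish the zero-free regions, and Section \ref{sec:examples} shows that they are sharp.

\section{Consequences for the Riemann hypothesis}\label{sec:rh}

To each zero $\rho=\sigma+it$ of the zeta function with $t>0$, attach the number $\lambda_\rho=\big(t+i(\frac12-\sigma)\big)^2$, and set
\[
\Lambda(z)=\prod_\rho\Big(1-\frac z{\lambda_\rho}\Big).
\]
The Riemann hypothesis says that $\Lambda$ has only real zeros. The \textbf{$N$-th Hankel relaxation} ($N$-HRRH) of \cite[Conjecture 2.1]{BPS} is the weaker statement that $\Lambda$ is in $N$-LP. The zero-free regions drawn from it in \cite{BPS} all depend on an unproved spacing hypothesis. Theorem \ref{thm:3} gives a region that does not.

\begin{corollary}\label{cor:zeta}
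There is an absolute constant $C$ such that $N$-HRRH implies that every nontrivial zero $\sigma+it$ of the zeta function with $|t|<e^{N/C}$ has $\sigma=\frac12$.
\end{corollary}

\begin{proof}
Suppose that $\sigma+it$ is a zero with $t>0$ and $\delta=|\sigma-\frac12|>0$. Then $\Lambda$ vanishes at $\alpha+i\beta$, where $\alpha=t^2-\delta^2$ and $\beta=2t\delta<t$. If $\rho'$ is a zero with ordinate $t'>0$ and $|t'-t|\ge4$, then
\[
|\lambda_{\rho'}-\alpha|\ge|t'^2-t^2|-\tfrac14\ge\tfrac34\,t\,|t'-t|>3\beta .
\]
Hence the quantities $m$ and $V$ in Theorem \ref{thm:3} are both at most a constant multiple of $\sum_{\rho'}\big(1+(t'-t)^2\big)^{-1}$. This sum is $O(\ln t)$ by \cite[Chapter 15]{Davenport}, and so $N\le C\ln t$.
\end{proof}

Other hierarchies are also known to give finite portions of the Riemann hypothesis. Brown \cite{Brown} and Paloj\"arvi \cite{Palojarvi} obtain zero-free regions from finitely many Li coefficients. Sra \cite{Sra} shows that the P\'olya frequency property of order $k$, for certain densities attached to $1/\Xi$, places the zeros below the $(k+2)$-nd on the critical line. Those conditions differ from $N$-HRRH.

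Now assume in addition the spacing conjecture of \cite[Conjecture 2.3]{BPS}, which asserts in particular that $\Lambda$ has spacing constant greater than $159$. In \cite[Corollary 2.5]{BPS}, the two hypotheses give $|t|\,|\sigma-\frac12|\gg N^{1/9}$ for zeros off the line. Since $|\Im\lambda_\rho|=2t|\sigma-\frac12|$ and $159\mu/2>33$, Theorem \ref{thm:1} improves this as follows.

\begin{corollary}
Assume $N$-HRRH and the spacing conjecture. If $N$ exceeds an absolute constant, then every nontrivial zero $\sigma+it$ off the critical line has $|t|\,|\sigma-\frac12|\ge33N$.
\end{corollary}

\section{Hankel matrices and rational test functions}\label{sec:prelim}

For $x\in\R$, let $\mathcal R_N(x)$ be the space of functions $R(z)=\sum_{j=1}^Nq_j(z-x)^{-j}$ with real $q_j$. The following criterion is essentially Lemmas 3.1 and 4.1 of \cite{BPS}.

\begin{lemma}\label{lem:test}
Let $f$ be as in \eqref{eqn:f} with $d_2\in\R$. Then $f$ is in $N$-LP if and only if its zeros, with multiplicities, are symmetric about the real axis and
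\begin{equation}\label{eqn:test}
\sum_\lambda R(\lambda)^2\ge0\qquad\text{whenever } x\in\R,\ f(x)\ne0,\ R\in\mathcal R_N(x).
\end{equation}
\end{lemma}

\begin{proof}
If $f$ is in $N$-LP, the meromorphic function $\sum_\lambda(\lambda-z)^{-2}$ is real on the real line, so its principal parts are symmetric. When the zeros are symmetric, $A_N(x)$ is a real symmetric matrix. The sum in \eqref{eqn:test} is its quadratic form at $(q_1,\dots,q_N)$.
\end{proof}

Condition \eqref{eqn:test} involves only the zeros, and it is preserved when they are translated by a real number or dilated. We use these normalizations freely.

We need two more elementary facts. First, suppose that the points of $X\subset\R$ are at least $c$ apart, and that $\varphi\ge0$ is even and nonincreasing on $[0,\infty)$. Then
\begin{equation}\label{eqn:sum}
\sum_{t\in X}\varphi(t)\le\varphi(0)+\frac1c\int_\R\varphi .
\end{equation}
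Indeed, apart from one point of $X$ nearest to $0$, each term is at most the average of $\varphi$ over the adjacent gap in the direction of that point.

Second, for $\tau>0$ and $\xi\ge0$ define
\[
\theta(\xi)=\arccosh\Big(1+\frac{\xi}{2\tau}\Big)=2\arcsinh\sqrt{\frac{\xi}{4\tau}} .
\]
Since $\arcsinh$ is increasing and concave on $[0,\infty)$, the function $\theta$ is increasing, concave and subadditive, and
\begin{equation}\label{eqn:theta}
\theta(\xi)\le\sqrt{\xi/\tau},\qquad \theta(2\xi)\le\sqrt2\,\theta(\xi).
\end{equation}
The Chebyshev polynomial $T_n$ satisfies $T_n(1+\xi/\tau)=\cosh\big(n\theta(2\xi)\big)$.

\section{Functions without spacing}\label{sec:local}

\begin{theorem}\label{thm:local}
Let $f$ be in $N$-LP, let $\alpha+i\beta$ be a zero with $\beta>0$, and define $m$ and $V$ as in Theorem \ref{thm:3}. Then
\[
N\le m\log_224+\log_4(1+V).
\]
\end{theorem}

\begin{proof}
We may assume that $\alpha=0$, $\beta=1$ and $N\ge m$. Let $\Pi(z)=\prod_{|\lambda|<3}(z-\lambda)$. This is a real polynomial of degree $m$, and the number $k$ of its zeros in the upper half plane satisfies $1\le k\le m/2$.

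\medskip
\noindent\textbf{Step 1:} Choose a contour on which $\Pi$ is not too small.

A monic polynomial of degree $k$ has modulus at least $2\cdot8^{-k}$ somewhere on $[0,\frac12]$. So there is $r\in[0,\frac12]$ with
\[
\prod_{|\lambda|<3,\ \Im\lambda>0}\big|\,r-|\lambda-i|\,\big|\ge2\cdot8^{-k},
\]
and $r\neq0$ because $i$ is a zero. Let $\Gamma_+$ be the circle $|w-i|=r$ and let $\Gamma_-$ be its reflection in $\R$. The other $m-k$ zeros of $\Pi$ are at distance at least $\frac12$ from $\Gamma_+$. Therefore
\begin{equation}\label{eqn:Pi}
|\Pi(w)|\ge2\cdot8^{-k}\,2^{-(m-k)}\ge2\cdot4^{-m}\qquad\text{on }\Gamma_+\cup\Gamma_- .
\end{equation}

\medskip
\noindent\textbf{Step 2:} Build the test function.

Take $x\in(-1,1)$ that is not a zero, and put $B(z)=\Pi(z)/(z-x)^N$. Let $U$ be the sum of the principal parts of $i/B$ inside $\Gamma_+$ and those of $-i/B$ inside $\Gamma_-$. Then $U$ is a real rational function vanishing at infinity, and $B$ is bounded at infinity. The poles of $U$ are cancelled by the zeros of $B$, so $R=BU$ belongs to $\mathcal R_N(x)$. It equals $\pm i$ at the zeros inside $\Gamma_\pm$, and it vanishes at all other zeros of $\Pi$. Thus
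\begin{equation}\label{eqn:near}
\sum_{|\lambda|<3}R(\lambda)^2\le-2 .
\end{equation}

Now let $|\lambda|\ge3$. We have
\[
U(\lambda)=\sum_\pm\frac1{2\pi i}\int_{\Gamma_\pm}\frac{\pm i\,dw}{B(w)(\lambda-w)} .
\]
On the two circles, whose total length is at most $2\pi$, we have $|w|\le\frac32$ and $|\lambda-w|\ge|\lambda|/2$. By \eqref{eqn:Pi} and the assumption $N\ge m$,
\[
|U(\lambda)|\le\frac{4^m(\frac32+|x|)^N}{|\lambda|},\qquad
|B(\lambda)|\le\frac{(2|\lambda|)^m}{(|\lambda|-|x|)^N}\le\frac{6^m}{(3-|x|)^N}.
\]
Combining these bounds with \eqref{eqn:test} and \eqref{eqn:near} gives
\[
2\le24^{2m}\bigg(\frac{\frac32+|x|}{3-|x|}\bigg)^{2N}V .
\]
Letting $x\to0$ yields $4^N\le24^{2m}V/2$, which implies the theorem.
\end{proof}

\begin{corollary}\label{cor:explicit}
Let $f$ be in $N$-LP. If $f$ is spaced, then $N\le57\kappa+10$. If $f$ is $(c_1,c_2)$-spaced, then $N\le86\,b/\min(c_1,c_2)+15$.
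\end{corollary}

\begin{proof}
Suppose that $f$ is spaced, and let $\alpha+i\beta$ be a zero with $\beta>0$. The distinct real parts of zeros are at least $c$ apart, and each belongs to at most two zeros. Applying \eqref{eqn:sum} to $\varphi(t)=\min(\frac19,\beta^2/t^2)$, we get
\[
m\le2\Big(\frac{6\beta}c+1\Big),\qquad V\le2\Big(\frac19+\frac{4\beta}{3c}\Big).
\]
Since $\log_224<4.585$ and $\log_4(1+V)\le0.722\,V$, Theorem \ref{thm:local} gives $N\le57\beta/c+10$. Take the infimum over $\beta$.

For the second statement, count the real, upper and lower zeros separately. The same bounds then hold with $c=\min(c_1,c_2)$ and with the leading factor $2$ replaced by $3$.
\end{proof}

\section{Spaced functions}\label{sec:spaced}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:lower}
Let $N\ge2$, let $f$ be a $(c_1,c_2)$-spaced function in $N$-LP, and let $\gamma=c_1/c_2$. Then
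\[
\frac{\pi b}{c_2}\ge N\arccosh(1+\gamma)-C_\gamma N^{1/3}\ln N ,
\]
where $C_\gamma$ depends only on $\gamma$.
\end{theorem}

Throughout the section, $C$ and the constants implied by $O(\cdot)$ depend only on $\gamma$ and may change from line to line. We rescale so that $c_1=1$ and $c_2=1/\gamma$. We may assume that $N$ is large in terms of $\gamma$, and that $\pi b/c_2\le N\arccosh(1+\gamma)$. Together with Corollary \ref{cor:explicit}, this gives
\begin{equation}\label{eqn:bN}
2\le N/C\le b\le CN .
\end{equation}
Set
\[
n=N-1,\qquad\epsilon=n^{-2},\qquad\tau=\pi+10\epsilon,
\]
and define $\theta$ using this $\tau$. Let $Z_+$ be the set of zeros in the upper half plane. By \eqref{eqn:sum},
\begin{equation}\label{eqn:Zsum}
\sum_{\lambda\in Z_+}|\lambda-a|^{-2}\le C\qquad(a\in\R).
\end{equation}

\subsection{Cancelling the real zeros}
We begin with an estimate for a perturbed sine product, of a kind that goes back to Levinson \cite{Levinson}.

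\begin{lemma}\label{lem:sine}
There is a real entire function $S_0$, with only real zeros, that vanishes at every real zero of $f$ and has the following properties. If $E(z)=e^{i\pi z}S_0(z)$, then
\begin{align}
|E(z)|&\le C(1+|z-w|)^8\,|E(w)| &&(\Im z,\ \Im w\ge1),\label{eqn:E1}\\
|S_0(z)|&\le C(1+|z-a|)^8e^{\pi|\Im z|}\,|E(a+i)| &&(z\in\mathbb C,\ a\in\R).\label{eqn:E2}
\end{align}
\end{lemma}

\begin{proof}
For $j\in\Z$, the interval $[j-\frac12,j+\frac12)$ contains at most one zero of $f$. Let $x_j$ be that zero, or let $x_j=j$ if there is none. Since $1/x_j+1/x_{-j}=O(j^{-2})$, the product
\[
S_0(z)=(z-x_0)\prod_{j\ge1}\Big(1-\frac z{x_j}\Big)\Big(1-\frac z{x_{-j}}\Big)
\]
converges. Put $Q(z)=S_0(z)/\sin\pi z$. Let $\Im z,\Im w\ge1$ and $D=|z-w|$. The intervals joining $j$ to $x_j$ are disjoint, so
\[
\ln\Big|\frac{Q(z)}{Q(w)}\Big|=\sum_j\int_j^{x_j}\Re\Big(\frac1{t-z}-\frac1{t-w}\Big)dt\le\int_\R\frac{D\,dt}{|t-z|\,|t-w|}.
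\]
The larger of $|t-z|$ and $|t-w|$ is at least $D/2$. Splitting according to which is larger, we bound the last integral by
\[
4\int_0^\infty\frac{D\,dt}{\max(1,t)\max(1,t,D/2)}\le16+8\ln(1+D).
\]
Since $\frac13\le|e^{i\pi z}\sin\pi z|\le1$ for $\Im z\ge1$, this proves \eqref{eqn:E1}. Taking $w=a+i$ and using symmetry gives \eqref{eqn:E2} for $|\Im z|\ge1$. The remaining case follows because $|S_0(x+iy)|$ increases with $|y|$.
\end{proof}

Next we localize $S_0$ near a point $a\in\R$. Define
\[
\chi(z)=\Big(\frac{\sin\epsilon z}{z}\Big)^{10},\qquad S_a(z)=\frac{S_0(z)\chi(z-a)}{|E(a+i)|},\qquad H_a(z)=e^{i\tau z}S_a(z).
\]
We have $|\chi(z)|\le C(1+|z|)^{-10}e^{10\epsilon|\Im z|}$. Hence $S_a$ is a real entire function that vanishes at the real zeros of $f$, and
\begin{equation}\label{eqn:Sa}
|S_a(z)|\le C(1+|z-a|)^{-2}e^{\tau|\Im z|}.
\end{equation}
In particular, $|H_a(z)|\le C|z-a|^{-2}$ in the upper half plane.

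\subsection{Exponential sums over the non-real zeros}
Let $\mathcal T$ be the set of holomorphic functions $\phi$ on the upper half plane for which there is an $a\in\R$ with $|\phi(z)|\le|z-a|^{-2}$ whenever $\Im z\ge1$. For $\xi\ge0$, put
\[
M(\xi)=\sup_{\phi\in\mathcal T}\Big|\sum_{\lambda\in Z_+}\phi(\lambda)e^{i\xi\lambda}\Big| .
\]
From \eqref{eqn:Zsum} we have the trivial bound $M(\xi)\le Ce^{-b\xi}$. The next proposition gives a second bound, in which $N$ takes the place of $b$.

\begin{proposition}\label{prop:decay}
For all $\xi\ge0$, we have $M(\xi)\le Cn^{300}e^{-2n\theta(\xi)}$.
\end{proposition}

\begin{proof}
Let $W=\sup_{\xi\ge0}e^{2n\theta(\xi)}M(\xi)$. This is finite by the trivial bound and \eqref{eqn:theta}. We will bound $W$ in terms of $W^{1/\sqrt2}$. Our Fourier transform is $\hat u(t)=\frac1{2\pi}\int u(x)e^{itx}dx$, so that $u(x)=\int\hat u(t)e^{-itx}dt$ and $\widehat{uv}=\hat u*\hat v$.

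\medskip
\noindent\textbf{Step 1:} Produce a nonnegative function with bounded Fourier transform.

Fix $a\in\R$ and write $S=S_a$. By \eqref{eqn:Sa} and the Paley--Wiener theorem, $\hat S$ is supported in $[-\tau,\tau]$ and $|\hat S|\le C$. For each zero $\lambda$ of $f$, define
\[
u_\lambda(x)=\frac{S(x)}{x-\lambda},\qquad v_\lambda=i^{-n}\,T_n\Big(\frac i\tau\frac d{dx}\Big)u_\lambda,\qquad G(x)=\sum_\lambda v_\lambda(x)^2 .
\]
The differential operator has real coefficients, because $T_n$ has the parity of $n$. By Leibniz's rule, for each real $x$ that is not a zero there is an $R\in\mathcal R_N(x)$ with $v_\lambda(x)=R(\lambda)$ for all $\lambda$. Therefore $G\ge0$ by \eqref{eqn:test}. Also, $\hat v_\lambda=i^{-n}p\,\hat u_\lambda$, where $p(t)=T_n(t/\tau)$.

If $\lambda$ is real, then $u_\lambda$ is entire of type at most $\tau$, so $\hat u_\lambda$ is supported in $[-\tau,\tau]$. If $\lambda\in Z_+$, then $(x-\lambda)^{-1}=i\int_0^\infty e^{it(\lambda-x)}dt$, and so
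\begin{equation}\label{eqn:uhat}
\hat u_\lambda(t)=i\int_{-\infty}^t\hat S(s)e^{i(t-s)\lambda}\,ds .
\end{equation}
This vanishes for $t<-\tau$ and equals $iS(\lambda)e^{it\lambda}$ for $t\ge\tau$. By symmetry, $\hat u_{\bar\lambda}$ vanishes for $t>\tau$.

We claim that
\begin{equation}\label{eqn:usum}
\sum_\lambda|u_\lambda(x)|^2\le C(1+|x-a|)^{-4}.
\end{equation}
For the zeros with $|x-\lambda|\ge1$, this follows from \eqref{eqn:sum}, \eqref{eqn:Zsum} and \eqref{eqn:Sa}. At most three zeros remain, and they are real. For these, $|u_\lambda(x)|\le\max_{|t-x|\le1}|S'(t)|$, and Cauchy's estimate applied to \eqref{eqn:Sa} gives the claim.

For real $\lambda$ we have $\|v_\lambda\|_2\le\|u_\lambda\|_2$, since $|p|\le1$ on $[-\tau,\tau]$. For non-real $\lambda$, Leibniz's rule bounds $|v_\lambda(x)|$ by $|x-\lambda|^{-1}$ times an $L^2$ function independent of $\lambda$. So the series for $G$ converges in $L^1$, and
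\begin{equation}\label{eqn:Ghat}
\hat G(\omega)=(-1)^n\sum_\lambda\int_\R p(t)p(\omega-t)\,\hat u_\lambda(t)\hat u_\lambda(\omega-t)\,dt .
\end{equation}
When $\omega=0$, every integrand is supported in $[-\tau,\tau]$, where $|p|\le1$. Thus $\hat G(0)\le\sum_\lambda\|\hat u_\lambda\|_2^2\le C$ by \eqref{eqn:usum}. As $G$ is nonnegative, we conclude that
\begin{equation}\label{eqn:Gbound}
|\hat G(\omega)|\le C\qquad(\omega\in\R).
\end{equation}

\medskip
\noindent\textbf{Step 2:} Show that $F_a(\xi)=\sum_{\lambda\in Z_+}H_a(\lambda)^2e^{i\xi\lambda}$ satisfies
\begin{equation}\label{eqn:Fa}
|F_a(\xi)|\le Cn^2\big(1+W^{1/\sqrt2}\big)e^{-2n\theta(\xi)}\qquad(a\in\R,\ \xi\ge0).
\end{equation}

Note first that $|F_a(\xi)|\le Ce^{-b\xi}$ and $n\theta(\epsilon)\le1$. This settles the case $\xi\le\epsilon$, so let $\xi>\epsilon$ and take $\omega=2\tau+\xi$ in \eqref{eqn:Ghat}. Only the zeros in $Z_+$ contribute, and for them $t$ ranges over $[-\tau,\omega+\tau]$. Split this range at $\tau$ and $\omega-\tau$. The two outer pieces are equal, and inserting \eqref{eqn:uhat} gives
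\begin{equation}\label{eqn:split}
(-1)^{n+1}\hat G(\omega)=K(\xi)F_a(\xi)+2\int_{-\tau}^\tau\hat S(s)\,k(s)\sum_{\lambda\in Z_+}H_a(\lambda)e^{i(\xi+\tau-s)\lambda}\,ds,
\end{equation}
where
\[
K(\xi)=\int_\tau^{\omega-\tau}p(t)p(\omega-t)\,dt,\qquad k(s)=\int_s^\tau p(t)p(\omega-t)\,dt .
\]

To estimate the integral in \eqref{eqn:split}, write $\eta=\xi+\tau-s\ge0$. Since $p$ increases on $[\tau,\infty)$, \eqref{eqn:theta} gives
\[
|k(s)|\le2\tau\,p(\tau+\eta)\le2\tau e^{n\theta(2\eta)}\le2\tau e^{\sqrt2\,n\theta(\eta)} .
\]
The sum over $Z_+$ has modulus at most $CM(\eta)$. Moreover $M(\eta)\le C$, and hence
\[
M(\eta)\le CM(\eta)^{1/\sqrt2}\le CW^{1/\sqrt2}e^{-\sqrt2\,n\theta(\eta)} .
\]
So the integral is $O(W^{1/\sqrt2})$. By \eqref{eqn:Gbound}, we obtain $K(\xi)|F_a(\xi)|\le C(1+W^{1/\sqrt2})$.

The integrand defining $K(\xi)$ is positive. If $|t-\omega/2|\le\epsilon/2$, then both $t$ and $\omega-t$ are at least $\tau+(\xi-\epsilon)/2$. Therefore
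\[
K(\xi)\ge\frac\epsilon4\,e^{2n\theta(\xi-\epsilon)}\ge\frac{1}{4e^2n^2}\,e^{2n\theta(\xi)},
\]
where the second inequality uses subadditivity. This proves \eqref{eqn:Fa}.

\medskip
\noindent\textbf{Step 3:} Pass from the functions $H_a^2$ to all of $\mathcal T$.

Let $\phi\in\mathcal T$. By Cauchy's theorem, $I=\int_\R\chi(z-a)^4\,da$ does not depend on $z$. Scaling shows that $I$ is a positive absolute constant times $\epsilon^{39}=n^{-78}$. For $\Im z\geq1$ we can therefore write
\[
\phi(z)e^{40i\epsilon z}=\frac1I\int_\R H_a(z)^2\psi_a(z)\,da,\qquad
\psi_a(z)=\phi(z)\,\chi(z-a)^2e^{20i\epsilon z}\,\frac{|E(a+i)|^2}{E(z)^2}.
\]
The function $\psi_a$ is holomorphic in the upper half plane. By \eqref{eqn:E1},
\[
|\psi_a(z)|\le C|\phi(z)|(1+|z-a|)^{-4}\qquad(\Im z\ge1).
\]
It follows that for $\Im z>1$,
\[
\psi_a(z)=\int_0^\infty g_a(\eta)e^{i\eta(z-i)}d\eta,\qquad\text{where } g_a(\eta)=\frac1{2\pi}\int_\R\psi_a(x+i)e^{-i\eta x}dx,
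\]
and that $\int_\R\sup_\eta|g_a(\eta)|\,da\le C$. Since $b\ge2$, absolute convergence allows us to sum over $Z_+$ and get
\[
\sum_{\lambda\in Z_+}\phi(\lambda)e^{i(\xi+40\epsilon)\lambda}=\frac1I\int_\R\int_0^\infty g_a(\eta)\,e^{\eta}F_a(\xi+\eta)\,d\eta\,da .
\]
Consequently,
\begin{equation}\label{eqn:Mint}
M(\xi+40\epsilon)\le Cn^{78}\sup_{a\in\R}\int_0^\infty e^\eta|F_a(\xi+\eta)|\,d\eta .
\end{equation}

Let $\eta_0=2n^2/b^2$, which is $O(1)$ by \eqref{eqn:bN}. For $\eta\le\eta_0$ we use \eqref{eqn:Fa}. By the bound $|F_a(\xi)|\le Ce^{-b\xi}$, the range $\eta\ge\eta_0$ contributes at most
\[
Ce^{-b\xi-(b-1)\eta_0}\le Ce^{-b\xi-n^2/b}\le Ce^{-2n\sqrt\xi}\le Ce^{-2n\theta(\xi)} .
\]
Thus \eqref{eqn:Mint} is at most $Cn^{80}(1+W^{1/\sqrt2})e^{-2n\theta(\xi)}$. Since $n\theta(40\epsilon)\le C$, we may replace $\theta(\xi)$ here by $\theta(\xi+40\epsilon)$. For the same reason, $e^{2n\theta}M\le C$ on $[0,40\epsilon]$. Hence
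\[
W\le Cn^{80}\big(1+W^{1/\sqrt2}\big).
\]
As $W$ is finite and $80/(1-1/\sqrt2)<300$, the proposition follows.
\end{proof}

\subsection{Locating the lowest zero}
It remains to show that the sums in Proposition \ref{prop:decay} cannot beat the trivial bound at frequencies much beyond
\[
\xi_0=2\pi/c_2=2\pi\gamma .
\]

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose $\lambda_0=\alpha+i\beta\in Z_+$ with $b\le\beta\le b+1$. Only $O(n^{2/3})$ points of $Z_+$ lie within $3n^{2/3}$ of $\lambda_0$. So there is $r\in[n^{2/3},2n^{2/3}]$ such that the circle $\Gamma=\{|z-\lambda_0|=r\}$ has distance at least $1/C$ from $Z_+$. For $\xi\ge0$, define
\[
F(\xi)=\sum_{\lambda\in Z_+}\frac{e^{i\xi\lambda}}{(\lambda-\alpha)^2},\qquad
h_\xi(z)=\sum_{\lambda\in Z_+}\frac{e^{i\xi(\lambda-z)}}{(\lambda-\alpha)^2(\lambda-z)} .
\]
Then $|F|\le M$. The function $h_\xi$ is meromorphic with simple poles at $Z_+$, and its residue at $\lambda_0$ has modulus $\beta^{-2}$. By \eqref{eqn:Zsum},
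\begin{equation}\label{eqn:htriv}
|h_\xi(z)|\le Ce^{\xi(\Im z-\beta)}\qquad(z\in\Gamma,\ 0\le\xi\le\xi_0+1).
\end{equation}

Let $\xi_1=16(\xi_0+1)^2n^{-2/3}$. For large $n$ we have $\xi_1<\xi_0$ and $\theta(\xi_1)\ge\frac12\sqrt{\xi_1}$, so that $2n\theta(\xi_1)\ge2(\xi_0+1)r$. On the other hand, $\beta\xi_1=O(n^{1/3})$ by \eqref{eqn:bN}. Thus, for large $n$,
\begin{equation}\label{eqn:xi1}
\beta\xi_1-2n\theta(\xi_1)\le-(\xi_0+1)r .
\end{equation}
Suppose that $\xi_2\in[\xi_0,\xi_0+1]$ satisfies
\begin{equation}\label{eqn:xi2}
b\,\xi_2\le2n\theta(\xi_2).
\end{equation}
We will show that $\xi_2$ must be close to $\xi_0$.

\medskip
\noindent\textbf{Step 1:} Improve \eqref{eqn:htriv} for $h_{\xi_1}$ on the lower half of $\Gamma$.

Termwise integration gives
\[
h_{\xi_1}(z)=h_{\xi_2}(z)-i\int_{\xi_1}^{\xi_2}F(\xi)e^{-i\xi z}\,d\xi .
\]
Let $z\in\Gamma$ with $\Im z=\beta-d$, where $0\le d\le r$. By Proposition \ref{prop:decay}, the integrand has modulus at most
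\[
Cn^{300}\exp\big(\xi(\beta-d)-2n\theta(\xi)\big).
\]
The exponent is convex in $\xi$, so its maximum on $[\xi_1,\xi_2]$ occurs at an endpoint. At $\xi_1$ it is at most $-\xi_2d$, by \eqref{eqn:xi1}. At $\xi_2$ it is at most $\xi_2-\xi_2d$, by \eqref{eqn:xi2}. Using \eqref{eqn:htriv} for $h_{\xi_2}$, we conclude that
\begin{equation}\label{eqn:hlow}
|h_{\xi_1}(z)|\le Cn^{300}e^{-\xi_2d}.
\end{equation}

\medskip
\noindent\textbf{Step 2:} Apply Jensen's formula.

Use \eqref{eqn:htriv} on the upper half of $\Gamma$ and \eqref{eqn:hlow} on the lower half. The mean of $\ln|h_{\xi_1}|$ over $\Gamma$ is then at most $(\xi_1-\xi_2)r/\pi+O(\ln N)$. The spacing of $Z_+$ gives
\[
\sum_{\substack{\lambda\in Z_+\\0<|\lambda-\lambda_0|<r}}\ln\frac r{|\lambda-\lambda_0|}\le2\sum_{1\le j<r/c_2}\ln\frac r{jc_2}\le\frac{2r}{c_2}=\frac{\xi_0r}\pi .
\]
In Jensen's formula for $(z-\lambda_0)h_{\xi_1}(z)$, the zeros contribute with a favorable sign and can be dropped. We obtain
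\[
-2\ln\beta\le\ln r+\frac{(\xi_0+\xi_1-\xi_2)\,r}{\pi}+O(\ln N).
\]
Hence \eqref{eqn:xi2} implies $\xi_2\le\xi_0+C_0n^{-2/3}\ln N$, with $C_0>0$ depending only on $\gamma$.

\medskip
\noindent\textbf{Step 3:} Deduce the bound on $b$.

By Step 2, \eqref{eqn:xi2} fails for $\xi_2=\xi_0+2C_0n^{-2/3}\ln N$, which lies in $[\xi_0,\xi_0+1]$ for large $N$. For this value,
\[
b\,\xi_2>2n\theta(\xi_0)=2n\arccosh\Big(1+\frac{\pi\gamma}{\tau}\Big)=2N\arccosh(1+\gamma)-O(1).
\]
By \eqref{eqn:bN}, $b\,\xi_2=2\pi b/c_2+O(N^{1/3}\ln N)$, and the theorem follows.
\end{proof}

\section{Extremal functions}\label{sec:examples}

We now show that the leading term of Theorem \ref{thm:lower} is attained. When the non-real zeros are equally spaced, their contributions to \eqref{eqn:test} cancel up to an exponentially small error. A lattice of real zeros is enough to absorb that error.

\begin{theorem}\label{thm:example}
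Let $c_1,c_2>0$, $\gamma=c_1/c_2$ and $N\ge1$. If
\begin{equation}\label{eqn:bbig}
\frac{\pi b}{c_2}\ge(N-1)\arccosh(1+\gamma)+\ln(1+3\gamma N),
\end{equation}
then
\[
f(z)=\cos\Big(\frac{\pi z}{c_1}\Big)\Big(\cosh\frac{2\pi b}{c_2}-\cos\frac{2\pi z}{c_2}\Big)
\]
is a $(c_1,c_2)$-spaced function of height $b$ in the $N$-th order Laguerre-P\'olya class.
\end{theorem}

\begin{proof}
The function $f$ is even and of exponential type, and $f(0)\ne0$. So it has the form \eqref{eqn:f} with $d_2=0$. Its zeros are simple and are located at $c_1(\Z+\frac12)$ and $c_2\Z\pm ib$. By Lemma \ref{lem:test}, we only need to check \eqref{eqn:test}.

In this proof, let $n=N-1$, $\tau=\pi/c_1$ and $\xi_0=2\pi/c_2$, so that $\xi_0=2\tau\gamma$ and $\theta(\xi_0)=\arccosh(1+\gamma)$. Fix a real $x$ with $f(x)\ne0$, and fix $R\in\mathcal R_N(x)$. There is a complex polynomial $y$ of degree at most $n$ with
\[
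R(z)=\int_0^\infty y(t)e^{it(z-x)}\,dt\qquad(\Im z>0).
\]
Let $\Sigma\ge0$ be the sum of $R(\lambda)^2$ over the real zeros.

\medskip
\noindent\textbf{Step 1:} Bound $y$ in terms of $\Sigma$.

Since $\cos\tau x\neq0$, we have $1+e^{-2i\tau x}\ne0$. Solving a triangular system, we find a polynomial $w$ of degree at most $n$ with
\begin{equation}\label{eqn:w}
y(t)=w(t)+e^{-2i\tau x}w(t+2\tau).
\end{equation}
For $\Im z>0$,
\[
\int_0^{2\tau}w(t)e^{it(z-x)}dt=\int_0^\infty w(t)e^{it(z-x)}dt-e^{2i\tau(z-x)}\int_0^\infty w(t+2\tau)e^{it(z-x)}dt .
\]
The two integrals on the right are rational in $z$, with poles only at $x$. Let $z$ tend to a real zero $\lambda$, where $e^{2i\tau\lambda}=-1$. Then \eqref{eqn:w} gives
\[
R(\lambda)=\int_0^{2\tau}w(t)e^{it(\lambda-x)}dt .
\]
As $\lambda$ runs over the real zeros, the functions $e^{it\lambda}$ form an orthogonal basis of $L^2(0,2\tau)$. By Parseval's identity, $\Sigma=2\tau\int_0^{2\tau}|w|^2$.

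Expand $w(t)=\sum_{k=0}^nw_k\sqrt{2k+1}\,P_k(t/\tau-1)$ in Legendre polynomials. Then $\Sigma=4\tau^2\sum|w_k|^2$, and $\sum_{k=0}^n(2k+1)=N^2$. Recall that $|P_k|\le1$ on $[-1,1]$ and $|P_k(s)|\le e^{k\arccosh s}$ for $s\ge1$. The Cauchy--Schwarz inequality, applied to both terms of \eqref{eqn:w}, now yields
\[
|y(t)|\le\frac{N\sqrt\Sigma}{\tau}\,e^{n\theta(2t)}\qquad(t\ge0).
\]

\medskip
\noindent\textbf{Step 2:} Bound the contribution of the non-real zeros.

For $\Im z>0$ we have $R(z)^2=\int_0^\infty Y(\xi)e^{i\xi(z-x)}d\xi$, where $Y(\xi)=\int_0^\xi y(t)y(\xi-t)\,dt$. By Step 1 and the concavity of $\theta$,
\[
|Y(\xi)|\le\frac{N^2\Sigma}{\tau^2}\,\xi\,e^{2n\theta(\xi)} .
\]
Since $R(t+ib)^2=O(t^{-2})$ and its Fourier transform decays exponentially, Poisson summation applies. As $Y(0)=0$, it gives
\[
\sum_{j\in\Z}R(c_2j+ib)^2=\xi_0\sum_{k\ge1}Y(k\xi_0)e^{-k\xi_0(b+ix)} .
\]
Put $q=e^{n\theta(\xi_0)-\xi_0b/2}$. Condition \eqref{eqn:bbig} says that $(1+3\gamma N)q\le1$, so $3\gamma Nq\le1-q\le1-q^2$. Using $\theta(k\xi_0)\le k\theta(\xi_0)$ and including both half planes, we get
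\[
\Big|\sum_{\lambda\notin\R}R(\lambda)^2\Big|\le\frac{2\xi_0^2N^2\Sigma}{\tau^2}\sum_{k\ge1}kq^{2k}=\frac{8\gamma^2N^2q^2}{(1-q^2)^2}\,\Sigma\le\frac89\,\Sigma .
\]
Therefore $\sum_\lambda R(\lambda)^2\ge\Sigma/9\ge0$.
\end{proof}

Theorems \ref{thm:lower} and \ref{thm:example} together prove Theorem \ref{thm:2}. They also complete the proof of Theorem \ref{thm:1}.

\begin{corollary}\label{cor:kappa}
For $N\ge2$, we have $\mu N-CN^{1/3}\ln N\le\kappa_N\le2\mu N+\frac2\pi\ln(1+3N)$, where $C$ is an absolute constant.
\end{corollary}

\begin{proof}
Note that $\arccosh2=\ln(2+\sqrt3)=\pi\mu$. The lower bound is Theorem \ref{thm:lower} with $c_1=c_2=c$. For the upper bound, apply Theorem \ref{thm:example} with $c_1=c_2=2$ and with equality in \eqref{eqn:bbig}. The real zeros are then the odd integers, and the real parts of the non-real zeros are the even integers. So the spacing constant is $1$, and
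\[
\kappa=b=2\mu(N-1)+\tfrac2\pi\ln(1+3N).\qedhere
\]
\end{proof}

\begin{remark}
The factor of two in Corollary \ref{cor:kappa} has a single source. The spacing constant of \cite{BPS} also keeps real zeros away from the real parts of non-real zeros, and the proof of Theorem \ref{thm:lower} does not use this. Without that extra requirement, the constant $\mu$ is exact by Theorem \ref{thm:2}. With it, we do not know whether $\kappa_N/N$ converges, or where in $[\mu,2\mu]$ its limit would lie.
\end{remark}

\end{document}
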